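# A bound on the violation of the quantum fluctuation-dissipation theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

We study interacting quantum particles that relax in contact with Ohmic baths, at any coupling and any positive temperature. We define an $\mathcal H$-function that never increases, and we prove that its rate of decrease bounds the violation of the quantum fluctuation-dissipation theorem. The inequality extends the classical one of Cugliandolo, Dean and Kurchan, and its constant is optimal. It implies that a quantum glass of age $t_w$ typically obeys the theorem for time-differences much shorter than $\sqrt{t_w}$, uniformly in its size and down to arbitrarily low temperatures. It also limits the effective temperatures that a quantum probe can read.

---

A glass, or a magnet in which domains grow, stays far from equilibrium for as long as one can observe it. Yet its fast fluctuations look thermal. At short time-differences the correlation $C$ and the response $R$ obey the fluctuation-dissipation theorem (FDT) at the bath temperature $T$. An effective temperature appears only at long time-differences [1].

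For classical systems this has a model-independent explanation. Cugliandolo, Dean and Kurchan [2] showed that Langevin dynamics with friction $\gamma$ satisfies, for $t>s$,

$$|\partial_sC(t,s)-TR(t,s)|\le C(t,t)^{1/2}\left(-\frac{\dot{\mathcal H}(s)}{\gamma N}\right)^{1/2},\tag{1}$$

where $\mathcal H$ is the nonequilibrium free energy of the $N$ degrees of freedom. The time integral of (1) is the general argument for an FDT regime given in Ref. [1], Eq. (5).

The same two regimes were found in a solvable quantum glass [3], but the proof of (1) does not carry over. A quantum bath has memory, so there is no Fokker-Planck equation, and the quantum FDT is not local in time. Even the right-hand side is missing: relative entropy decreases monotonically under Lindblad dynamics, whereas the usual entropy production at finite coupling need not be monotonic [4]. The Harada-Sasa equality and its quantum version [5] fix one frequency integral of the violation in a steady state, not its size. Recent inequalities treat steady states of Markov processes, or currents in systems with memory [6]. We know of no quantum counterpart of (1) at finite coupling.

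We prove one here. The main external ingredient is a theorem of Ceyhan and Faulkner [7], obtained for the null energy condition of quantum field theory. We show that it applies to the radiation that an interacting system emits into its baths, and that it then controls the FDT.

*The model.* Each of $N$ coordinates has its own Ohmic bath of oscillators [8]. The Heisenberg operators obey

$$m\ddot x_i+\gamma\dot x_i+m\omega_0^2x_i+\theta(t)\,\partial_iU(\boldsymbol x)=\xi_i(t),\tag{2}$$

where the noise operators are centred and Gaussian, with

$$\langle\xi_i(t)\xi_j(s)\rangle=\delta_{ij}\int\frac{d\omega}{2\pi}\,\frac{2\gamma\hbar\omega}{1-e^{-\hbar\omega/T}}\,e^{-i\omega(t-s)}.\tag{3}$$

The parameters $m,\gamma,\omega_0,T$ are positive and arbitrary. For $t<0$ the system is an equilibrated paramagnet, and the interaction is switched on at $t=0$. We assume only that $U$ is bounded and smooth, with bounded derivatives. It may be disordered and of any range. An example is a soft $p$-spin model whose spins are $\tanh x_i$. Throughout,

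$$\kappa=2\pi T/\hbar .$$

*The violation.* For a self-adjoint $B$ with $0<\langle B^2\rangle<\infty$, set

$$C_i^B(s)=\tfrac12\langle Bx_i(s)+x_i(s)B\rangle,\qquad D_i^B(s)=\tfrac i\hbar\langle[B,x_i(s)]\rangle,$$

$$V_i^B(s)=\partial_sC_i^B(s)-\mathcal E_TD_i^B(s).\tag{4}$$

The filter $\mathcal E_T$ multiplies the frequency $\omega$ by $\frac{\hbar\omega}2\coth\frac{\hbar\omega}{2T}$. Equivalently,

$$\mathcal E_Tf(t)=\frac T2\,\partial_t\,\mathrm{pv}\!\int ds\,\coth\frac{\kappa(t-s)}2\,f(s).\tag{5}$$

The quantum FDT is the statement $V_i^B=0$. If $B$ is measured after $s$, then $D_i^B(s)$ is its response to a field acting on $x_i$ at time $s$. A priori $V_i^B$ is only a distribution.

*The $\mathcal H$-function.* Let $\mathcal M_t$ be the von Neumann algebra generated by all $x_i(s)$ with $s\ge t$. We say that $B$ *lies in the future of $t$* if it is affiliated with $\mathcal M_t$. Let $\rho$ be the actual state of system and baths, and let $\rho_{\rm EQ}$ be their equilibrium state in the presence of $U$. We define

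$$\mathcal H(t)=T\,S(\rho\,\|\,\rho_{\rm EQ})\big|_{\mathcal M_t},\tag{6}$$

with $S$ the relative entropy. It measures how well the whole future of the system can be told apart from equilibrium. For a classical Markov process the same definition gives the function in (1), minus its equilibrium value. Entropies of shrinking algebras have been used before to obtain second laws for horizons and for abstract dynamical systems [9].

The work dissipated in the quench is

$$W=\langle U(\boldsymbol x(0))\rangle-\Delta F\le\sup U-\inf U,$$

where $\Delta F$ is the change of the equilibrium free energy.

**Theorem.**

(a) $\mathcal H$ is non-increasing and $0\le\mathcal H\le W$. Its right derivative $\dot{\mathcal H}$ exists everywhere, and $-e^{-\kappa t}\dot{\mathcal H}(t)$ is non-increasing.

(b) For every $t_w$ and all $B_1,\dots,B_N$ in the future of $t_w$, the $V_i^{B_i}$ are locally square-integrable functions, and

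$$\boxed{\ \gamma\sum_{i=1}^N\frac1{\langle B_i^2\rangle}\int_{t_w}^\infty ds\;\kappa\,e^{-\kappa(s-t_w)}\,V_i^{B_i}(s)^2\;\le\;-\dot{\mathcal H}(t_w).\ }\tag{7}$$

(c) For any times $t_0<t_1<\cdots$ and any $B_{i,n}$ in the future of $t_n$,

$$\gamma\sum_{i,n}\frac1{\langle B_{i,n}^2\rangle}\int_{t_{n-1}}^{t_n}ds\;V_i^{B_{i,n}}(s)^2\le2W.\tag{8}$$

No Markov, weak-coupling or mean-field approximation is involved. The $B_i$ may be self-adjoint combinations of products of observables at many times, in any order, so (7) also covers multi-time and out-of-time-order correlations. Part (a) says that the entropy production rate cannot grow faster than $e^{2\pi Tt/\hbar}$.

We now address four questions.

- **Why does a quantum glass have an FDT regime, and how long is it?**

Take $B_i=x_i(t)$ and average over $i$. This gives the usual $C(t,s)$, the commutator $D(t,s)=R(t,s)-R(s,t)$, and their violation $V(t,s)$. Put $h=\mathcal H/N$ and $K^2=\sup_tC(t,t)$. If $|U|\le cN$ and $|\nabla U|^2\le cN$, then $W/N$ and $K$ are bounded independently of $N$, and they stay bounded as $T\to0$. For $K$ this follows from (13) below.

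By (7) and the Cauchy-Schwarz inequality, for $t\ge t_w$,

$$\int_{t_w}^\infty ds\,\kappa e^{-\kappa(s-t_w)}V(t,s)^2\le-\frac{C(t,t)}\gamma\,\dot h(t_w).\tag{9}$$

When $\hbar\to0$ the weight becomes a delta function and $\mathcal E_T$ becomes $T$. Thus (9) formally reduces to (1), with the same constant.

Now write (9) at a time $t'$, use Cauchy-Schwarz in $s$, and integrate over $t'\in[t_w,t]$. The result is the quantum form of Eq. (5) of Ref. [1]:

$$\int_{t_w}^\infty ds\,g(s)\,|V(t,s)|\le K\int_{t_w}^tdt'\left(-\frac{\dot h(t')}\gamma\right)^{1/2}.\tag{10}$$

Here $g(s)=\int_{t_w}^{\min(s,t)}dt'\,\kappa e^{-\kappa(s-t')}$ is the indicator of $[t_w,t]$ with its edges rounded over a time $1/\kappa$. If $-\dot h=O(t^{-1-\alpha})$, the quantum FDT therefore holds for $t-t_w\ll t_w^{(1+\alpha)/2}$.

Part (c) needs no information on the decay of $h$. Cut $[0,t_w]$ into windows of length $\tau$, and let $I_n=\int_{t_{n-1}}^{t_n}|V(t_n,s)|\,ds$ be the total violation in the $n$-th window. Then (8) gives

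$$\frac\tau{t_w}\sum_nI_n^2\le\frac{2K^2W}{\gamma N}\,\frac{\tau^2}{t_w}.\tag{11}$$

The left side is the mean of $I_n^2$ over the windows. So the FDT holds in all but a vanishing fraction of them when $\tau\ll\sqrt{t_w}$. The estimate survives $N\to\infty$, where the system may age forever, and it holds even if $\tau$ is much shorter than $\hbar/T$.

- **How is the bound proved?**

In the variable $u=e^{\kappa t}$, thermal radiation looks like a vacuum. We shall see that the FDT violation is a matrix element of the annihilation part of the outgoing radiation. It is therefore bounded by the energy conjugate to $u$, and Ref. [7] relates that energy to $\dot{\mathcal H}$.

In the proof we set $\hbar=1$, write $\xi(f)=\int f\xi\,dt$, and drop the index $i$ when possible. The facts used on KMS states, conditional expectations and relative entropy can be found in Ref. [10].

*Step 1. The operators.* Consider $N$ independent chiral currents

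$$j^{\rm in}(u)=\int_0^\infty dk\,\sqrt{\gamma k/\pi}\,\big(a(k)e^{-iku}+a(k)^\dagger e^{iku}\big),\tag{12}$$

with vacuum $\Omega_0$, and let $\mathcal A(I)$ be their algebra on an interval $I$. We use three standard properties [11]:

1. $\Omega_0$ is cyclic and separating for each half-line algebra.
2. The modular group of $\mathcal A(c,\infty)$ is the group of dilations about $c$.
3. $\mathcal A(0,\infty)\cap\mathcal A(0,1)'=\mathcal A(1,\infty)$.

The two-point function is $-\gamma/[\pi(u-u'-i0)^2]$. Setting $u=e^{\kappa t}$ and $\xi\,dt=j^{\rm in}du$ turns it into (3). We take $\mathcal M=\mathcal A(0,\infty)$ and let $\rho$ be the vacuum state on it. This is a KMS state for the time translations $\tau^0_t$.

Let $G$ be the retarded Green function of the damped oscillator. The solution for $U=0$ is $x^0=G*\xi$. Its outgoing field [12] is

$$\eta^0=\xi-2\gamma\dot x^0=m\ddot x^0-\gamma\dot x^0+m\omega_0^2x^0 .$$

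In Fourier space $\eta^0=(G/\bar G)\,\xi$. Hence $\eta^0$ also has covariance (3) and generates $\mathcal M$, and $x^0(t)=\int ds\,G(s-t)\eta^0(s)$. It follows that the algebra $\mathcal M^0_t$ of the $x^0(s)$, $s\ge t$, is the algebra of $\eta^0$ on $(t,\infty)$. It commutes with $\eta^0$ on $(-\infty,t)$.

The interaction is added as a bounded perturbation, as in Ref. [13]. Define unitaries by $\dot\Gamma_t=i\Gamma_tU(\boldsymbol x^0(t))$ and $\Gamma_0=1$, and let $\tau_t=\Gamma_t\tau_t^0(\cdot)\Gamma_t^\dagger$. Put $x(t)=\tau_t(x^0(0))$ for $t\ge0$, and $x(t)=x^0(t)$ for $t<0$. Differentiate $\Gamma_sx^0(t)\Gamma_s^\dagger$ in $s$, using $i[x^0(t),x^0(s)]=G(t-s)$ for $t\geq s$. This gives

$$x_i(t)=x_i^0(t)-\int_0^tds\,G(t-s)\,\partial_iU(\boldsymbol x(s))\qquad(t\ge0),\tag{13}$$

which is (2). In particular $x-x^0$ is bounded, uniformly in time.

Since $\Gamma_t\in\mathcal M^0_{\min(t,0)}$, Eq. (13) shows that $\mathcal M_t=\mathcal M^0_t$ for $t\le0$, and that $\mathcal M_t=\tau_t(\mathcal M_0)$ for all $t$. By Araki's perturbation theory, $\tau$ has a faithful normal KMS state $\rho_{\rm EQ}$, with a cyclic and separating vector $\Omega$. Moreover $TS(\rho\|\rho_{\rm EQ})=W$ on $\mathcal M$, and $\Delta F\ge\inf U$. Monotonicity of relative entropy now gives the first sentence of (a).

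*Step 2. The outgoing field.* For $f$ smooth with compact support, define $\eta(f)=\Gamma_t\eta^0(f)\Gamma_t^\dagger$, with any $t\ge0$ to the right of the support. The choice of $t$ is immaterial, because $\eta^0$ commutes with later positions. Differentiating in $t$ and using (13), we obtain

$$\eta=\xi-2\gamma\dot x.\tag{14}$$

The field $\eta$ has the commutation relations of $\eta^0$ and equals it at negative times. The identity $\Gamma_{t+s}=\Gamma_t\tau_t^0(\Gamma_s)$ shows that $\tau_t$ translates $\eta$ in time. Consequently $\eta$ on $(t,\infty)$ is affiliated with $\mathcal M_t$, and $\eta$ on $(-\infty,t)$ commutes with $\mathcal M_t$. Both statements are clear at $t=0$ and follow elsewhere by translation.

In the state $\rho_{\rm EQ}$, the field $\eta$ is Gaussian with covariance (3). To see this, use stationarity to move $f$ to the remote past. There $e^{i\eta(f)}=e^{i\eta^0(f)}$, and this operator tends weakly to the number $\rho(e^{i\eta^0(f)})$.

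Write $\eta\,dt=j\,du$. The algebra $\mathcal B$ generated by $j$, with the state $\rho_{\rm EQ}$, is thus a copy of $\mathcal A(0,\infty)$ with its vacuum. We denote its local subalgebras by $\mathcal B(I)$.

*Step 3. Translations in $u$.* The vector $\Omega$ is cyclic for $\mathcal M_0$. Indeed, suppose $\Phi\perp\mathcal M_0\Omega$ and $A\in\mathcal M_s$. The function $\langle\Phi,\tau_t(A)\Omega\rangle$ is the boundary value of a function analytic in a strip, and it vanishes for $t\ge-s$. It therefore vanishes at $t=0$. The $\mathcal M_s$ generate $\mathcal M$, so $\Phi=0$.

The modular operator $\Delta$ of $(\mathcal M,\Omega)$ acts by $\Delta^{-is}A\Delta^{is}=\tau_{s/T}(A)$, which maps $\mathcal M_0$ into itself for $s\ge0$. So $\mathcal M_0\subset\mathcal M$ is a half-sided modular inclusion. Wiesbrock's theorem [14] provides an operator $P\ge0$ with $P\Omega=0$ such that

$$e^{i(e^{-2\pi s}-1)P}=\Delta^{is}\Delta_0^{-is},\qquad\mathcal M(u):=e^{iuP}\mathcal Me^{-iuP}=\mathcal M_t\quad\text{for }u=e^{\kappa t}.\tag{15}$$

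Here $\Delta_0$ is the modular operator of $(\mathcal M_0,\Omega)$.

We claim that $P$ translates $j$. Since $\mathcal B$ is invariant under $\tau$, Takesaki's theorem gives a conditional expectation $E:\mathcal M\to\mathcal B$ that preserves $\rho_{\rm EQ}$. An element $A\in\mathcal M_0$ commutes with $\mathcal B(0,1)$, and hence so does $E(A)$. By property 3, $E$ maps $\mathcal M_0$ onto $\mathcal B(1,\infty)$.

By Takesaki's theorem again, $\Delta_0$ acts on $\mathcal B(1,\infty)$ as its own modular group, that is, by dilations about $1$. Also $\Delta$ acts on $\mathcal B$ by dilations about $0$. Composing the two as in (15) gives

$$e^{iaP}j(u)e^{-iaP}=j(u+a)\tag{16}$$

for $u>1$ and $a>-1$. The group law extends this to $u>0$, $a\geq0$. We then use (16) to define $j(f)$ for all real $f\in C_c^\infty(\mathbb R)$. The commutation relations and the vacuum expectations in $\Omega$ are preserved, and $j$ on $(-\infty,c)$ commutes with $\mathcal M(c)$.

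The unitaries $e^{ij(f)}$ are strongly continuous in the $H^1$ norm of $f$. To check this, split $f$ smoothly into pieces supported in $(0,\infty)$ and $(-\infty,1)$. The corresponding unitaries lie in $\mathcal M$ and $\mathcal M(1)'$, and $\Omega$ is separating for both algebras. Their expectations in $\Omega$ tend to $1$ as $f\to0$, so they tend strongly to $1$. Thus $j(f)$ is defined for all real $f\in H^1(\mathbb R)$.

*Step 4. The energy controls the annihilators.* Let $\tilde f(u)=\pi^{-1}\,\mathrm{pv}\!\int du'f(u')/(u-u')$ be the Hilbert transform. We claim that any unit vector $\Phi$ with $\langle P\rangle_\Phi<\infty$ satisfies

$$\tfrac12\big[j_i(f)+ij_i(\tilde f)\big]\Phi=\int du\,f(u)\,\psi_i(u),\qquad\sum_i\int du\,\|\psi_i(u)\|^2\le2\gamma\langle P\rangle_\Phi,\tag{17}$$

where $\psi_i$ contains only the frequencies $e^{-iku}$ with $k>0$, and that

$$\|j_i(f)\Phi\|\le\text{const}\cdot\|f\|_{H^1}\,(1+\langle P\rangle_\Phi)^{1/2}.\tag{18}$$

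This is immediate in a Fock space. We have not shown that $j$ acts irreducibly, so we adapt a classical argument [15].

Fix a frequency band $I=[\epsilon,\Lambda]$ with $\epsilon>0$. The currents in this band form a strongly continuous Weyl system $\mathsf w(\phi)$, with $\phi\in L^2(I,\mathbb C^N)$. Translations act on it by $\phi\to e^{iak}\phi$.

Take any $\Phi_0\ne0$, and average $\mathsf w(\phi)\Phi_0$ over a Brownian bridge $\phi$ on $I$ of small variance. The result $\Phi_1$ is close to $\Phi_0$, hence non-zero. By the Cameron-Martin formula, $\mathsf w(\phi)\Phi_1$ is smooth in $\phi\in H_0^1(I)$. So every product of annihilators with such wave functions can be applied to $\Phi_1$, and the norm of the result is bounded by a constant times the product of their $H^1$ norms. These norms grow at most linearly under translations. The same property therefore holds for $\Phi_2=q(P)\Phi_1$, where $q\in C_c^\infty$ is chosen so that $\Phi_2\ne0$.

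The vector $\Phi_2$ has bounded energy, and each annihilator lowers the top of the energy support by at least $\epsilon$. Since $P\ge0$, finitely many annihilators produce a non-zero vector that is killed by all of them.

This argument works in every non-zero subspace invariant under $\mathsf w$ and $e^{iaP}$. Hence the Hilbert space is $\mathcal F_I\otimes\mathcal K$, where $\mathcal F_I$ is the Fock space of the band and $\mathcal K$ is the translation-invariant space of vacua. With $a_i(k)$ now denoting the outgoing annihilators,

$$P=\sum_i\int_Idk\,k\,a_i(k)^\dagger a_i(k)+P|_{\mathcal K},\qquad P|_{\mathcal K}\ge0 .$$

Let $I$ increase to $(0,\infty)$, and set $\psi_i(u)=\int_0^\infty dk\sqrt{\gamma k/\pi}\,e^{-iku}a_i(k)\Phi$. Plancherel's identity gives (17) for band-limited $f$, and the commutation relations then give (18). Such $f$ are dense in $H^1$, so both statements extend by closure.

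*Step 5. The entropy controls the energy.* We use the following result.

> **Ceyhan-Faulkner theorem** [7]. Consider a half-sided modular inclusion with vector $\Omega$ and generator $P$. Let $\Psi$ be a unit vector with $\langle P\rangle_\Psi<\infty$, and let $S_\Psi(c)$ be its entropy relative to $\Omega$ on $\mathcal M(c)$. Assume $S_\Psi(0)<\infty$. Then $S_\Psi$ is convex on $(0,\infty)$. At each point $c>0$ of differentiability, $-S_\Psi'(c)=2\pi\inf_\Phi\langle P\rangle_\Phi$, where $\Phi$ runs over the vectors that define the same state as $\Psi$ on $\mathcal M(c)$.

Their Lemma 3 removes their auxiliary assumption on the entropy of the commutant. Faulkner has recently proved the null energy condition without additional assumptions [16]. To rely only on the statement above, we approximate $\Omega_0$ by vectors of finite energy.

Write $S(c)=S_{\Omega_0}(c)$, so that $\mathcal H(t)=TS(e^{\kappa t})$. Let $\varphi_n$ be a smooth probability density on $[0,1/n]$, and define unit vectors $\Psi_n$ by

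$$\lambda_n^{1/2}\,\Psi_n=\int da\,\varphi_n(a)\,e^{-iaP}\Omega_0 .$$

Then $\Psi_n$ has finite energy, $\Psi_n\to\Omega_0$ and $\lambda_n\to1$. By Cauchy-Schwarz, the state $\rho_n$ of $\Psi_n$ satisfies

$$\lambda_n\rho_n\le\bar\rho_n:=\int da\,\varphi_n(a)\,\rho(e^{iaP}\cdot e^{-iaP}).$$

On $\mathcal M(c)$, convexity bounds the relative entropy of $\bar\rho_n$ by $\int da\,\varphi_n(a)S(c+a)\le S(c)$. Write $\bar\rho_n=\lambda_n\rho_n+(1-\lambda_n)\sigma_n$, with $\sigma_n$ a state. Donald's identity then gives

$$\lambda_nS_{\Psi_n}(c)\le S(c)-\lambda_n\ln\lambda_n-(1-\lambda_n)\ln(1-\lambda_n).$$

Together with lower semicontinuity, this shows that $S_{\Psi_n}(c)\to S(c)$. Hence $S$ is convex, which completes the proof of (a).

Derivatives of convex functions converge wherever they all exist. So for all but countably many $c>0$ there are vectors $\Phi_n$ such that

$$\Phi_n\text{ and }\Psi_n\text{ define the same state on }\mathcal M(c),\qquad2\pi\langle P\rangle_{\Phi_n}\to-S'(c).\tag{19}$$

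*Step 6. The violation is carried by the outgoing field.* Fix such a $c=e^{\kappa t_w}$. Let $B$ be bounded and self-adjoint, with $B\in\mathcal M(c')$ for some $c'>c$. Choose a smooth cutoff $\vartheta(u)$ that vanishes for $u\le c$ and equals $1$ on a neighbourhood of $[c',\infty)$. For real $f$, smooth and compactly supported in time, define

$$\mathcal V(f)=\mathrm{Re}\,\langle B\,j(f)\rangle-\mathrm{Im}\,\langle B\,j(\vartheta\tilde f)\rangle .\tag{20}$$

We show that, in the state $\rho$,

$$\mathcal V(f)=-2\gamma\int ds\,f(s)\,V^B(s).\tag{21}$$

Expressed in the time variable, the Hilbert transform is

$$\tilde f(t)=T\,\mathrm{pv}\!\int ds\,f(s)\Big[\coth\frac{\kappa(t-s)}2-1\Big].$$

By (5), $\partial_t\tilde f=2\mathcal E_Tf$. The function $\tilde f$ decays exponentially as $t\to+\infty$, and it tends to $-2T\int f\,dt$ as $t\to-\infty$.

Suppose first that $\int f\,dt=0$. Then $\tilde f$ decays exponentially at both ends. Equation (14), applied to $\Omega_0$, extends to such test functions because $\|x(t)\Omega_0\|$ is bounded. We may drop $\vartheta$ in (20), since the field that it removes commutes with $B$ and contributes nothing to the imaginary part.

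Now insert (14). The noise contributes zero, for two reasons: $j^{\rm in}(f)+ij^{\rm in}(\tilde f)$ annihilates $\Omega_0$, and the part of $j^{\rm in}(\tilde f)$ on $u<0$ commutes with $B$. For the remaining term use $\langle Bx(s)\rangle=C^B-\frac i2D^B$ and integrate by parts:

$$\mathrm{Re}\,\langle B\dot x(f)\rangle-\mathrm{Im}\,\langle B\dot x(\tilde f)\rangle=\int f\,\partial_sC^B-\int D^B\,\mathcal E_Tf=\int f\,V^B .$$

This proves (21) when $\int f\,dt=0$.

The difference of the two sides of (21) is therefore unchanged when $f$ is translated in time. Move $f$ to the remote past. Then $\vartheta\tilde f$ and its derivative vanish exponentially. The vectors $\eta^0(f)\Omega_0$ and $x^0(s)\Omega_0$ tend weakly to zero, by the Riemann-Lebesgue lemma. Both sides tend to zero, and (21) holds for all $f$.

*Step 7. End of the proof.* Let $f$ be supported in $u>c$. Then (20) depends only on the state on $\mathcal M(c)$. Denote its value in $\Psi_n$, or equally in $\Phi_n$, by $\mathcal V_n(f)$.

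The operator $j((1-\vartheta)\tilde f)$ commutes with $B$. Applying (17) to $\Phi_n$ thus gives

$$\mathcal V_n(f)=\int du\,f(u)\;2\,\mathrm{Re}\,z(u),\qquad z(u)=\langle B\Phi_n,\psi(u)\rangle .$$

The function $z$ contains frequencies of one sign only, so $\int z^2du=0$. Therefore

$$\int du\,(2\,\mathrm{Re}\,z)^2=2\int du\,|z|^2\le2\,\|B\Psi_n\|^2\int du\,\|\psi\|^2 .\tag{22}$$

By (18) and (19), the vectors $j(f)\Psi_n$ and $j(\vartheta\tilde f)\Psi_n$ are bounded in norm. They consequently converge weakly to $j(f)\Omega_0$ and $j(\vartheta\tilde f)\Omega_0$. Since $B\Psi_n\to B\Omega_0$ in norm, $\mathcal V_n(f)\to\mathcal V(f)$.

Apply this to each $B_i$, sum (22) over $i$, and use (17), (19) and weak lower semicontinuity of the $L^2$ norm. We find that $\mathcal V_i(f)=\int fv_i\,du$, with

$$\sum_i\frac1{\langle B_i^2\rangle}\int_c^\infty du\,v_i(u)^2\le-\frac{4\gamma}{2\pi}\,S'(c).$$

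By (21), $v_i=-2\gamma V_i^{B_i}/(\kappa u)$. Also $S'(c)=\dot{\mathcal H}(t_w)/(T\kappa c)$. Substituting these, with $\kappa=2\pi T$, gives exactly (7).

The exceptional values of $c$ are reached from the right, using convexity of $S$. For a general $B$ in the future of $t_w$, truncation followed by a short time translation gives bounded $B_k\in\mathcal M_{t_w+1/k}$ with $B_k\Omega_0\to B\Omega_0$. Then $V^{B_k}\to V^B$ as distributions, and (7) passes to the limit. Since $t_w$ can be lowered at will, $V^B$ is locally square-integrable on the whole line. This proves (b).

For (c), replace (22) by the pointwise bound $|2\,\mathrm{Re}\,z(u)|\le2\|B\Psi_n\|\,\|\psi(u)\|$. The vector $\psi_i$ does not depend on $B$, so a different $B$ may be used on each of finitely many disjoint intervals. The same argument then gives (7) with $-2\dot{\mathcal H}$ on the right, where $B_{i,n}$ is used on $(t_{n-1},t_n)\cap(t_w,\infty)$. Integrate over all real $t_w$. For each $s$ the weight integrates to one, and $\int(-\dot{\mathcal H})\,dt_w\le W$. This proves (8) for finitely many windows, and hence for all of them. ∎

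- **Can the constant in (7) be lowered?**

It cannot, for any $\hbar$, $T$, $m$ or $\gamma$. Take $N=1$ and $B=1$, so that $V^B=\langle\dot x\rangle$. Integrating (7) over $t_w$ gives

$$\gamma\int ds\,\langle\dot x(s)\rangle^2\le W.\tag{23}$$

For a constant force, $U=-bx$, both sides equal $b^2/2m\omega_0^2$.

This potential is the limit as $\ell\to\infty$ of the admissible potentials $-b\ell\tanh(x/\ell)$. Along this family $\langle\dot x\rangle$ converges by (13). The work $W$ converges by dominated convergence in the Gaussian imaginary-time representation of $\Delta F$. By Fatou's lemma, no smaller constant is possible.

- **What does a quantum thermometer read?**

The classical thermometer of Ref. [17] is a small system that exchanges heat with many copies of the glass, and Ref. [1] asks for a quantum extension. We describe a null measurement instead, which needs no stationarity. Its principle is that of the detectors of Bednorz *et al.* [18], whose signal vanishes when the detector and the system have the same temperature.

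Let $0\le f\le1$ be a smooth pulse supported in $(t_w+1/\kappa,\,t)$, and let $\Theta$ be a trial temperature. Prepare a two-level probe with $\sigma_z=1$. Up to time $t$, couple it to a randomly chosen $x_i$ through

$$H_{\rm int}(s)=\epsilon\,x_i(s)\Big[\tfrac\hbar2\dot f(s)\,\sigma_x+\mathcal E_\Theta f(s)\,\sigma_y\Big].$$

At time $t$ measure $x_i$ and $\sigma_y$. Averaged over copies, to first order in $\epsilon$, Kubo's formula gives

$$\epsilon^{-1}\langle x_i(t)\sigma_y\rangle=\int ds\,f(s)\,\partial_sC(t,s)-\int_{-\infty}^tds\,R(t,s)\,\mathcal E_\Theta f(s).\tag{24}$$

A reading is a value of $\Theta$ at which this signal vanishes.

The symbol of $\mathcal E_\Theta$ is $\Theta+2\Theta\sum_{n\ge1}\omega^2/(\omega^2+\nu_n^2)$, with $\nu_n=2\pi n\Theta/\hbar$. Each factor $1/(\omega^2+\nu_n^2)$ is a positive kernel of mass $\nu_n^{-2}$. Hence

$$\|\mathcal E_\Theta f-\Theta f\|_1\le\frac{\hbar^2}{12\Theta}\|\ddot f\|_1 .$$

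Define $\Delta\chi=\int fR\,ds$, assumed non-zero, and the classical fluctuation-dissipation temperature $T_{\rm EFF}=\int f\,\partial_sC\,ds\,/\Delta\chi$. Since $|D|\le2K^2/\hbar$, any reading satisfies

$$|\Theta-T_{\rm EFF}|\,|\Delta\chi|\le\frac{\hbar K^2}{6\Theta}\|\ddot f\|_1 .\tag{25}$$

For a pulse of fixed shape and duration $\tau$, the norm $\|\ddot f\|_1$ is proportional to $1/\tau$. On aging time-scales the probe therefore reads the classical ratio, in agreement with the classical form of the violations found in Ref. [3].

The theorem limits this ratio. Integrating (9) over waiting times in $[t_w,t]$ gives $\gamma\int gV^2ds\le K^2[h(t_w)-h(t)]$, and $g>1/2$ on the support of $f$. Cauchy-Schwarz and the estimate on $\mathcal E_T$ then yield

$$|T_{\rm EFF}-T|\,|\Delta\chi|\le K\left(\frac{2(t-t_w)\,[h(t_w)-h(t)]}\gamma\right)^{1/2}+\frac{\hbar K^2}{6T}\|\ddot f\|_1 .\tag{26}$$

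To display a temperature different from that of its bath over a slow time-scale $\tau$, with $\Delta\chi$ of order one, a quantum glass must release a free energy per site at least of order $\gamma/\tau$.

To summarize, the relation between entropy production and FDT violation holds in quantum dissipative systems at arbitrary coupling, with the classical constant. The classical rate at one instant bounds the violation at that instant, whereas the quantum rate bounds its mean square over the following interval $\hbar/2\pi T$.

Several problems remain open. Our baths are strictly Ohmic, the anharmonic potential is bounded, and the applied field couples to the same coordinate as the bath. We have not treated a nonlinear thermometer that equilibrates with the slow degrees of freedom by exchanging heat. Finally, like its classical counterpart, the bound says when an effective temperature can appear but does not determine its value.
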